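\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\nm}[1]{\lVert #1\rVert}

\begin{document}
\title[MHD system with dissipation in one direction]{Global regularity of the two-dimensional magnetohydrodynamics system with logarithmic dissipation in one direction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the two-dimensional magnetohydrodynamics system with Laplacian magnetic diffusion is globally regular for arbitrary $H^3$ data when the velocity is dissipated in a single direction, by $|\partial_1|^{2\alpha}$ with any $\alpha\in(0,1)$ or merely by $\log^2(e+|\partial_1|)$. For isotropic operators we show that the dissipation may be logarithmic even when the diffusion is logarithmically weaker than the Laplacian, which answers a question of Deng, Ye, Yuan and Zhao. We also go beyond the Dini condition on the diffusion in the inviscid case, and treat large data for diffusion $\Lambda^{2\beta}$ with $\beta<1$ close to $1$. The case of no dissipation and exactly Laplacian diffusion remains open.
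\end{abstract}

\maketitle

\section{Introduction and statement of results}

This paper concerns the generalized magnetohydrodynamics (MHD) system in $\R^2$,
\begin{equation}\label{mhd}
\begin{cases}
\partial_t u+(u\cdot\nabla)u-(b\cdot\nabla)b+\nabla\pi+\cL u=0,\\
\partial_t b+(u\cdot\nabla)b-(b\cdot\nabla)u+\cM b=0,\\
\nabla\cdot u=\nabla\cdot b=0,\qquad (u,b)(x,0)=(u_0,b_0)(x).
\end{cases}
\end{equation}
The unknowns are the velocity $u$, the magnetic field $b$ and the pressure $\pi$. The dissipation $\cL$ and the diffusion $\cM$ are nonnegative Fourier multipliers. The standard choice is $\cL=\nu\Lambda^{2\alpha}$, $\cM=\eta\Lambda^{2\beta}$, where $\Lambda=(-\Delta)^{1/2}$.

Global regularity for $\alpha=\beta=1$ is classical (cf. \cite{ST}). Along the line $\beta=1$ it was proved for $\alpha\ge\frac12$ in \cite{TYZ}, for $\alpha>\frac13$ by Yamazaki \cite{Y}, and for $\alpha>0$ in \cite{FMMNZ}. The case $\nu=0$, $\beta>1$ was settled in \cite{CWY} and \cite{JZ}. The endpoint $\nu=0$, $\beta=1$ is a well-known open problem. To our knowledge, the cases closest to it in which arbitrary data have been treated are the following.

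\begin{enumerate}
\item[(a)] (Yuan and Zhao \cite{YZ}) $\cM=-\Delta$, and $\cL$ has the radial kernel $|y|^{-2}/m(|y|)$, with $m$ nondecreasing and $\int_0^1m(r)\frac{dr}{r}<\infty$. This corresponds to $\log^\theta(e+\Lambda)$ with $\theta>2$. A remark in \cite{YZ} relaxes the condition to $m(0+)=0$, which corresponds to $\theta>1$.
\item[(b)] (Ye \cite{Ye}, extending \cite{A}) $\cL=0$ and $\cM=\Lambda^2/g(\Lambda)$, with the Dini condition $\int_1^\infty g(r)\frac{dr}{r}<\infty$.
\item[(c)] (Deng, Ye, Yuan and Zhao \cite{DYYZ}) $\cL=\Lambda^{2\alpha}$, $\alpha>0$, and $\cM=\Lambda^2/g(\Lambda)$, with $g$ growing at most like $\log^{1/2}$, up to iterated logarithms. The authors ask in \cite[Remark 1.2]{DYYZ} whether $\Lambda^{2\alpha}$ can be replaced by a power of $\log(e+\Lambda)$.
\end{enumerate}

In (a) and (c) the dissipation acts in all directions. The large-data results known to us with dissipation in one direction, such as \cite{CW} and \cite{LY}, need only part of the magnetic Laplacian, but they put two full derivatives on the velocity. We show that for $\beta=1$ a logarithmic dissipation in one direction is enough, and we also improve (b) and (c).

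Throughout the paper the dissipation has the form
\begin{equation}\label{L}
\cL f(x)=a_0f(x)+\frac12\int\big(2f(x)-f(x+y)-f(x-y)\big)\,\Pi(dy).
\end{equation}
Here $a_0\ge0$, and $\Pi\geq 0$ is a measure on $\R^2\setminus\{0\}$, possibly singular or zero, with $\int\min(1,|y|^\sigma)\,\Pi(dy)<\infty$ for some $\sigma\in[\frac32,2)$. We put $\epsilon=\frac{2-\sigma}{10}\le\frac1{20}$. The diffusion is $\cM=\Lambda^2/g(\Lambda)$, where $g$ is smooth and positive on $(0,\infty)$, $r^2/g(r)$ is bounded on $(0,1]$, and
\begin{equation}\label{g}
|g^{(l)}(r)|\le c(l)r^{-l}g(r)\quad(r\ge1,\ l\ge1),\qquad \limsup_{r\to\infty}\frac{r|g'(r)|}{g(r)}<\epsilon .
\end{equation}
For divergence-free $(u_0,b_0)\in H^s(\R^2)$, $s\ge3$, a \emph{global strong solution} is a solution of \eqref{mhd} with
\[
(u,b)\in C([0,\infty);H^s),\qquad (\cL^{1/2}u,\cM^{1/2}b)\in L^2_{loc}([0,\infty);H^s).
\]
We call \eqref{mhd} \emph{globally regular} if all such data have a unique global strong solution.

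\begin{theorem}\label{T1}
Let $\cM=-\eta\Delta$ and $\nu,\eta>0$. Then \eqref{mhd} is globally regular for
\[
\cL=\nu|\partial_1|^{2\alpha}\quad(0<\alpha<1)\qquad\text{and for}\qquad \cL=\nu\log^2(e+|\partial_1|).
\]
More generally, it is globally regular if there are $c_0>0$, $r_0\in(0,1)$ and a probability measure $\mu$ on the unit circle such that, for all Borel functions $\varphi\ge0$,
\begin{equation}\label{dir}
\int\varphi\,d\Pi\ge c_0\int_{S^1}\int_{|r|<r_0}\varphi(r\zeta)\,\frac{\log(1/|r|)}{|r|}\,dr\,\mu(d\zeta).
\end{equation}
\end{theorem}

\begin{theorem}\label{T2}
Suppose that $\Pi(dy)\ge\kappa(1/|y|)|y|^{-2}dy$ on $\{|y|\le1\}$, with $\kappa\ge0$ measurable. Assume that
\begin{equation}\label{osg}
\int_1^\infty\frac{dr}{r\,\bar g(r)^2}=\infty,\qquad\text{where }\bar g(r)=\sup_{[1,r]}g,
\end{equation}
and that for every $A>0$
\begin{equation}\label{def}
\int_1^R\big(Ag(r)-\kappa(r)\big)_+\frac{dr}{r}\le c(A)\log\log\log R\qquad(R\ge100).
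\end{equation}
Then \eqref{mhd} is globally regular.
\end{theorem}

\begin{corollary}\label{C}
Let $\nu,\eta>0$. Then \eqref{mhd} is globally regular in both of these cases:
\begin{enumerate}
\item[(i)] $\cL=\nu\log^\theta(e+\Lambda)$ and $\cM=\eta\Lambda^2\log^\gamma(e+\Lambda)$, where $0<\theta\le2$, $\gamma\ge-\frac12$ and $\theta+\gamma>1$;
\item[(ii)] $\cL=0$ and $\cM=\eta\Lambda^2\log(e+\Lambda)\log\log(e^e+\Lambda)$.
\end{enumerate}
\end{corollary}

\begin{theorem}\label{T3}
Let $\cL=\nu\Lambda^{2\alpha}$ and $\cM=\eta\Lambda^{2\beta}$, where $\nu,\eta>0$, $0<\alpha<1$ and $0<1-\beta<\frac{\alpha(1-\alpha)}{20}$. There is an absolute constant $c_*>0$ such that all divergence-free data in $H^s$, $s\ge3$, with
\begin{equation}\label{large}
(1-\beta)\,\nm{(u_0,b_0)}_{L^2}^2\,\nm{\nabla(u_0,b_0)}_{L^2}^{\frac{4(1-\beta)}{2\beta-1}}\le c_*\,\eta^{\frac{2}{2\beta-1}}
\end{equation}
have a unique global strong solution.
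\end{theorem}

\begin{remark}
\begin{enumerate}
\item With $\mu$ uniform, Theorem \ref{T1} contains the case $\alpha<1$ of \cite[Theorem 1.1]{Y} and of \cite{FMMNZ}. It also contains the main theorem of \cite{YZ}, whose hypothesis forces $m(r)\log(1/r)\to0$. When $\mu$ is a point mass, the symbol of $\cL$ may vanish on a whole line.

\item The case $\gamma=-\frac12$, $\theta>\frac32$ of Corollary \ref{C} (i) answers the question recalled in (c). With $\theta=2$, Theorem \ref{T2} also admits the iterated logarithms of \cite{DYYZ}. In Corollary \ref{C} (ii) the Dini condition of (b) fails.

\item Any given data satisfy \eqref{large} once $\beta$ is close enough to $1$, however small $\nu$ is. A result of this kind for the surface quasi-geostrophic equation is in \cite{CZV}.

\item We do not settle the case $\cL=0$, $\cM=-\eta\Delta$. Nor do we reach the line $\theta+\gamma=1$, the range $\gamma<-\frac12$, or all data for a fixed $\beta<1$.

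\item The reduction to a vorticity equation forced by Riesz transforms is due to \cite{YZ} (see also \cite{DYYZ}), and Proposition \ref{P2} is a version of it. Such forcing does not preserve boundedness of the vorticity (cf. \cite{EM}). In \cite{YZ} it is absorbed at a maximum point, following \cite{CV}, and we build on that argument for Theorem \ref{T2}.

This is not available for Theorem \ref{T1}, where $\cL$ may see only one line through the maximum point. Instead we write the forcing as a damping term plus a derivative along that line. We expand this derivative as a dyadic martingale, a classical device for Zygmund functions (cf. \cite{AP}), and absorb it by entropy production. Martingale decompositions of entropy are familiar from interacting particle systems (cf. \cite{LuY}).
\end{enumerate}
\end{remark}

Section 2 contains the notation and the lemmas. The three theorems are proved in Sections 3, 4 and 5.

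\section{Preliminaries}

We use the norm $\nm{f}_{H^s}^2=\nm{f}_{L^2}^2+\nm{\Lambda^sf}_{L^2}^2$ and write
\[
w=\partial_1u_2-\partial_2u_1,\qquad j=\partial_1b_2-\partial_2b_1,\qquad F=u\times b=u_1b_2-u_2b_1,
\]
\[
X(t)=\nm{w}_{L^2}^2+\nm{j}_{L^2}^2,\qquad H(t)=\nm{(u,b)}_{H^3},\qquad N(t)=\log(100+H(t)^2).
\]
From \eqref{mhd} we have
\begin{gather}
\partial_tw+u\cdot\nabla w+\cL w=b\cdot\nabla j,\label{w}\\
\partial_tb+\cM b=(\partial_2F,-\partial_1F),\qquad \partial_tj+\cM j=\Lambda^2F,\label{j}\\
\nm{(u,b)(t)}_{L^2}^2+2\int_0^t\nm{\cM^{1/2}b}_{L^2}^2\,d\tau\le\nm{(u_0,b_0)}_{L^2}^2.\label{en}
\end{gather}

Since $\cL,\cM\ge0$, local existence and uniqueness in $H^s$, $s\geq 3$, follow by mollification as in \cite{MB}. The commutator estimate of \cite{KP} gives
\begin{equation}\label{Hs}
\frac{d}{dt}\nm{(u,b)}_{H^s}^2+2\nm{(\cL^{1/2}u,\cM^{1/2}b)}_{H^s}^2\le c(s)\nm{\nabla(u,b)}_{L^\infty}\nm{(u,b)}_{H^s}^2,
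\end{equation}
so the solution continues as long as $H$ stays bounded.

It therefore suffices to consider a solution on $[0,T)$, $T<\infty$, with data in $H^\infty=\bigcap_sH^s$, and to bound $H$ in terms of upper bounds for $T$ and $H(0)$. Indeed, general data may be truncated in frequency, which preserves \eqref{large}. The resulting solutions are then global, bounded in $H^s$ on bounded time intervals, and Cauchy in $L^2$. Their limit is the required solution.

From now on we fix such a smooth solution. We write $A\lesssim B$ if $A\le CB$, where $C$ depends only on the operators and on upper bounds for $T$ and $H(0)$. By \eqref{Hs} there is $t_0>0$, depending only on the bound for $H(0)$, such that $H\lesssim1$ on $[0,t_0]$. We may assume $t_0<T$.

Let $\Delta_k$, $k\ge-1$, be the Littlewood--Paley projections, and let $\nm{f}_{\cC^\varrho}=\sup_k2^{k\varrho}\nm{\Delta_kf}_{L^\infty}$. For non-integer $\varrho>0$ this is the H\"older norm. We use Bernstein's inequalities freely (cf. \cite{BCD}). Note that \eqref{g} implies
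\begin{equation}\label{slow}
g(r)\lesssim g(r')\max(r/r',r'/r)^\epsilon\qquad(r,r'\ge1).
\end{equation}

\begin{lemma}\label{mult}
Let $k\ge0$ and $T_k^{il}=\partial_i\partial_l\Delta^{-1}g(\Lambda)\Delta_k$. The kernels of $T^{il}_k$ and of $2^{-k}\nabla g(\Lambda)\Delta_k$ have mean zero and are bounded by $Cg(2^k)4^k(1+2^k|y|)^{-5}$. On functions of the form $\Delta_kf$, the operators $g(\Lambda)$, $\cM$, $e^{-t\cM}$ and $\cL$ have $L^\infty$ norms at most a constant times
\[
2^{k\epsilon},\qquad 2^{k(2+\epsilon)},\qquad \exp(-ct2^{k(2-\epsilon)}),\qquad 2^{k\sigma},
\]
respectively.
\end{lemma}

\begin{proof}
By \eqref{g}, on any fixed annulus $g(2^k|\xi|)/g(2^k)$ is bounded above and below and has bounded derivatives of each order, uniformly in $k$. Rescaling, integration by parts and \eqref{slow} give all the claims except the last. For the last, the integrand of \eqref{L} for $\Delta_kf$ is at most $C\min(1,4^k|y|^2)\nm{\Delta_kf}_{L^\infty}$.
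\end{proof}

\begin{lemma}\label{ex}
Let $0<\theta\le2$ and $d\in\{1,2\}$. On $\R^d$ the operator $\log^\theta(e+\Lambda)$ has the form \eqref{L} with $\sigma=\frac32$, and $\Pi(dy)\ge c|y|^{-d}\log^{\theta-1}(1/|y|)\,dy$ for small $|y|$.
\end{lemma}

\begin{proof}
The function $\log^\theta(e+\sqrt z)$ is holomorphic off $(-\infty,0]$. Cauchy's formula gives
\[
\log^\theta(e+|\xi|)=1+\frac1\pi\int_0^\infty\frac{|\xi|^2}{|\xi|^2+t}\,q(t)\frac{dt}{t},\qquad q(t)=\operatorname{Im}\log^\theta(e+i\sqrt t).
\]
Since $\log(e+i\sqrt t)$ lies in the first quadrant and $\theta\le2$, we have $q\ge0$. Also $q(t)=O(\sqrt t)$ near $0$, and $q(t)$ is comparable to $\log^{\theta-1}t$ for large $t$. If $G>0$ is the kernel of $(1-\Delta)^{-1}$, then
\[
\frac{|\xi|^2}{|\xi|^2+t}=\int(1-\cos\xi\cdot y)\,t^{d/2}G(\sqrt t\,y)\,dy.
\]
Thus $\Pi$ has density $\frac1\pi\int_0^\infty t^{d/2}G(\sqrt t\,y)q(t)\frac{dt}{t}$. The range $1\le t|y|^2\le2$ gives the lower bound. Finally, $\int\min(1,|y|^{3/2})\,d\Pi\le C\int_0^\infty\min(1,t^{-3/4})q(t)\frac{dt}{t}<\infty$.
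\end{proof}

We now prepare the two inequalities behind Theorem \ref{T1}. Fix $\zeta\in S^1$ and set
\[
\cE_\zeta(f,h)=\frac12\int_{\R^2}\int_{|r|<r_0}\big(f(x+r\zeta)-f(x)\big)\big(h(x+r\zeta)-h(x)\big)\frac{\log(1/|r|)}{|r|}\,dr\,dx.
\]
Under \eqref{dir}, if $f\in H^\infty$ and $\Phi$ is a nondecreasing $C^1$ function with $\Phi(0)=0$, then
\begin{equation}\label{coer}
\int\Phi(f)\,\cL f\,dx\ge c_0\int_{S^1}\cE_\zeta(\Phi(f),f)\,\mu(d\zeta)\ge0.
\end{equation}

Divide each line parallel to $\zeta$ into the intervals $\{i2^{-n}\le x\cdot\zeta<(i+1)2^{-n}\}$, $i\in\mathbb Z$, which we call $n$-intervals. Let $E_n$ denote averaging over these intervals, and let $d_n=E_{n+1}-E_n$. The $d_n$ are mutually orthogonal projections in $L^2(\R^2)$. On an $n$-interval, $d_nf$ takes opposite values on the two halves, so $(d_nf)^2$ is constant there. If $x^*$ is the midpoint of the interval and $y=2^{-n-1}\zeta$, then on that interval
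\begin{equation}\label{zyg}
|d_n\partial_\zeta U|=2^n|U(x^*+y)-2U(x^*)+U(x^*-y)|,\qquad |E_n\partial_\zeta U|\le2^{n+1}\nm{U}_{L^\infty}.
\end{equation}

Fix $n_0\ge1$ with $2^{-n_0}\le r_0$. Suppose that $h$ is a nondecreasing function of $f$, and put $B_m(f,h)=\int(E_m(fh)-E_mf\,E_mh)\,dx$. An $m$-interval $I$ contributes $2^{m-1}\int_I\int_I(f(x)-f(x'))(h(x)-h(x'))$, in which the integrand is nonnegative. The sum of $m2^m$ over those $m\geq n_0$ with $2^{-m}>|r|$ is at most $C|r|^{-1}\log(1/|r|)$. Hence $\sum_{m\ge n_0}mB_m(f,h)\lesssim\cE_\zeta(f,h)$. Since $\sum_{m=n_0}^nm\ge n^2/(2n_0)$, it follows for any numbers $a_n\ge0$ that
\begin{equation}\label{sum}
\sum_{n\ge m}a_n\le B_m(f,h)\ \text{ for all }m\ge n_0\quad\Longrightarrow\quad\sum_{n\ge n_0}n^2a_n\lesssim\cE_\zeta(f,h).
\end{equation}
The constants here and in the next two lemmas do not depend on $\zeta$.

\begin{lemma}\label{ent}
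Let $\rho>0$ with $\log\rho\in H^\infty$, let $V\in L^2$, and let $\delta>0$. Then
\[
\Big|\int(\rho-1)(V-E_{n_0}V)\,dx\Big|\le\delta\,\cE_\zeta(\rho,\log\rho)+c(\delta,r_0)\sum_{n\ge n_0}\frac1{n^2}\int\rho\,(d_nV)^2dx.
\]
\end{lemma}

\begin{proof}
Let $\Psi(a)=a\log a$. For $|h|<a$ we have
\[
\tfrac12\big(\Psi(a+h)+\Psi(a-h)\big)-\Psi(a)\ge\frac{h^2}{2a},
\]
because the second derivative of the left side in $h$ is at least $1/a$. Take $a=E_n\rho$ and $h=d_n\rho$, integrate over an $m$-interval $I$, and sum over $n\ge m$. The sum telescopes, and Jensen's inequality gives
\[
\sum_{n\ge m}\int_I\frac{(d_n\rho)^2}{2E_n\rho}\le\int_I\big(\Psi(\rho)-\Psi(E_m\rho)\big)\le\int_I\big(\rho\log\rho-E_m\rho\,E_m\log\rho\big).
\]
Summing over the intervals and integrating over the lines, we deduce from \eqref{sum} that
\[
\sum_{n\ge n_0}n^2\int\frac{(d_n\rho)^2}{E_n\rho}\,dx\lesssim\cE_\zeta(\rho,\log\rho).
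\]
By orthogonality, the integral in the statement equals $\sum_{n\ge n_0}\int d_n\rho\,d_nV$. For any $\delta'>0$,
\[
|d_n\rho\,d_nV|\le\delta'n^2\frac{(d_n\rho)^2}{E_n\rho}+\frac{E_n\rho\,(d_nV)^2}{4\delta'n^2}.
\]
Finally, $\int E_n\rho\,(d_nV)^2=\int\rho\,(d_nV)^2$, since $(d_nV)^2$ is constant on $n$-intervals.
\end{proof}

\begin{lemma}\label{form}
Let $v\in H^\infty$, $V\in L^2$ and $\delta>0$. Suppose that $\nm{d_nV}_{L^\infty}\le D_n\le\sqrt{nW}$ for all $n\ge n_0$ and some numbers $D_n$, $W$. Then
\[
\Big|\int v^2(V-E_{n_0}V)\,dx\Big|\le\delta\,\cE_\zeta(v,v)+c(\delta,r_0)\Big(W^2+\sum_{n\ge n_0}\frac{D_n^2}{n^2}\Big)\nm{v}_{L^2}^2.
\]
\end{lemma}

\begin{proof}
We have $B_m(v,v)=\sum_{n\ge m}\nm{d_nv}_{L^2}^2$, so $\sum_{n\ge n_0}n^2\nm{d_nv}_{L^2}^2\lesssim\cE_\zeta(v,v)$ by \eqref{sum}. Write $v=E_nv+d_nv+(v-E_{n+1}v)$. The functions $(E_nv)^2$, $(d_nv)^2$ and $(v-E_{n+1}v)E_{n+1}v$ all integrate to zero against $d_nV$. Therefore
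\begin{align*}
\Big|\int v^2d_nV\Big|&=\Big|\int\big(2E_nv\,d_nv+(v-E_{n+1}v)^2\big)d_nV\Big|\\
&\le D_n\Big(2\nm{v}_{L^2}\nm{d_nv}_{L^2}+\sum_{l>n}\nm{d_lv}_{L^2}^2\Big).
\end{align*}
The sum over $n\ge n_0$ is at most
\[
2\nm{v}_{L^2}\sum_{n\ge n_0}D_n\nm{d_nv}_{L^2}+\sum_{l\ge n_0}W^{1/2}l^{3/2}\nm{d_lv}_{L^2}^2.
\]
We apply Young's inequality to each term of the first sum, and use $W^{1/2}l^{3/2}\le\delta'l^2+c(\delta')W^2$ in the second.
\end{proof}

\section{Proof of Theorem 1.1}

The first two propositions are stated for general $\cL$ and $g$, because they are also needed later. The first is essentially in \cite{DYYZ}, and the form of \eqref{osg} goes back to \cite{T}.

\begin{proposition}\label{P1}
If \eqref{osg} holds, then $\sup_{t<T}X(t)+\int_0^T\nm{\cM^{1/2}j}_{L^2}^2\,d\tau\lesssim1$.
\end{proposition}

\begin{proof}
We have $\Lambda^2F=-u\cdot\nabla j+b\cdot\nabla w+O(|\nabla u||\nabla b|)$. Test the equations for $w$ and $j$ against $w$ and $j$, and add. Using $\dot H^{1/2}\hookrightarrow L^4$, we find
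\begin{equation}\label{X}
\tfrac12X'+\nm{\cM^{1/2}\Lambda b}_{L^2}^2\le C\nm{w}_{L^2}\nm{j}_{L^4}^2\le C_1X^{1/2}\nm{\Lambda^{3/2}b}_{L^2}^2,
\end{equation}
where $C_1$ is absolute. Consider a frequency $r=|\xi|\ge1$. If $r\ge2C_1X^{1/2}g(r)$, then $C_1X^{1/2}r^3\le\frac12r^4/g(r)$. Otherwise $r\lesssim X$, because $g(r)\lesssim r^{1/2}$, and
\[
C_1X^{1/2}r^3\le2C_1^2Xg(r)^2\,\frac{r^2}{g(r)}.
\]
The frequencies $r\le1$ are controlled by \eqref{en}. Hence
\[
X'+\nm{\cM^{1/2}j}_{L^2}^2\lesssim\big(1+\nm{\cM^{1/2}b}_{L^2}^2\big)(1+X)\,\bar g\big(C(1+X)\big)^2.
\]
Osgood's lemma, \eqref{osg} and \eqref{en} finish the proof.
\end{proof}

Let $p=2/\epsilon$ and $Y(t)=1+\sup_{\tau\le t}\nm{w(\tau)}_{L^p}$. Repeated indices $i,l$ are summed. It is important that the next estimate is linear in $Y$.

\begin{proposition}\label{P2}
Suppose that $X\lesssim1$ on $[0,T)$. Then $\nm{b}_{L^\infty}\lesssim1$ and $\nm{u}_{L^\infty}+\nm{\nabla b}_{L^\infty}\lesssim Y$. Moreover, for $t\in[t_0,T)$,
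\begin{equation}\label{red}
b\cdot\nabla j=-b_ib_l\sum_{k\ge0}T_k^{il}w+f,\qquad\nm{f(t)}_{L^\infty}\lesssim Y(t).
\end{equation}
\end{proposition}

\begin{proof}
Fix $t$, write $Y=Y(t)$, and work on $[0,t]$. The functions $\Delta_{-1}u$, $\Delta_{-1}b$ and their time derivatives are bounded by the $H^1$ bound, so we only discuss $k\ge0$.

\emph{Regularity in space.} Bernstein's inequality gives $\nm{u}_{\cC^0}\lesssim1$ and $\nm{u}_{\cC^{1-\epsilon}}\lesssim Y$. By \eqref{j}, Duhamel's formula and Lemma \ref{mult},
\[
\nm{\Delta_kb}_{L^\infty}\lesssim2^{-2k}+2^{-k(1-\epsilon)}\sup_{[0,t]}\nm{\Delta_kF}_{L^\infty}.
\]
Since $\nm{F}_{L^p}\lesssim1$, we have $\nm{\Delta_kF}_{L^\infty}\lesssim2^{k\epsilon}$, and so $\nm{b}_{\cC^{1-2\epsilon}}\lesssim1$. Then $\nm{F}_{\cC^{1-2\epsilon}}\lesssim Y$, and the same inequality gives $\nm{b}_{\cC^{2-3\epsilon}}\lesssim Y$. Interpolating, and using $\epsilon\le\frac1{20}$, we get
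\begin{equation}\label{int}
\nm{u}_{L^\infty}\lesssim Y^{1/4},\qquad\nm{u}_{\cC^{1/2}}+\nm{F}_{\cC^{1/2}}+\nm{b}_{\cC^{3/2}}\lesssim Y^{3/4}.
\end{equation}
This proves the first assertions, and it also gives $\nm{u\otimes u-b\otimes b}_{\cC^{1/2}}\lesssim Y$.

\emph{Regularity in time.} We apply the Leray projection to the velocity equation, and use \eqref{j} for $b$. Lemma \ref{mult} and $\sigma\ge\frac32$ give
\[
\nm{\partial_t\Delta_ku}_{L^\infty}\lesssim Y2^{k(\sigma-1+\epsilon)},\qquad\nm{\partial_t\Delta_kb}_{L^\infty}\lesssim Y^{3/4}2^{k(\frac12+\epsilon)}.
\]
Let $\vartheta=(1-\epsilon)/\sigma$, so that $\vartheta\le\frac23\le\frac3{4+2\epsilon}$. For $\tau\le t$ we obtain
\begin{align*}
\nm{u(t)-u(\tau)}_{L^\infty}&\lesssim Y\sum_k2^{-k(1-\epsilon)}\min\big(1,2^{k\sigma}(t-\tau)\big)\lesssim Y(t-\tau)^\vartheta,\\
\nm{b(t)-b(\tau)}_{L^\infty}&\lesssim Y^{3/4}\sum_k2^{-3k/2}\min\big(1,2^{k(2+\epsilon)}(t-\tau)\big)\lesssim Y^{3/4}(t-\tau)^\vartheta.
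\end{align*}
Together with \eqref{int}, this yields $\nm{F(t)-F(\tau)}_{L^\infty}\lesssim Y(t-\tau)^\vartheta$.

\emph{Freezing $F$ in time.} By \eqref{j},
\begin{align*}
\Delta_kj(t)={}&g(\Lambda)\Delta_kF(t)+e^{-t\cM}\Delta_k\big(j(0)-g(\Lambda)F(t)\big)\\
&+\int_0^te^{-(t-\tau)\cM}\Lambda^2\Delta_k\big(F(\tau)-F(t)\big)\,d\tau.
\end{align*}
For $t\ge t_0$, the gradient of the second term is bounded by $C4^k\exp(-ct_02^k)$. The gradient of the third is bounded by $CY2^{k(3-(2-\epsilon)(1+\vartheta))}$. This exponent is negative, because $\sigma=2-10\epsilon$ gives $(2-\epsilon)(1-\epsilon)>\sigma(1+\epsilon)$. So both bounds are summable in $k$.

\emph{Freezing $b$ in space.} We insert
\begin{align*}
F(x-y)={}&u(x-y)\times b(x)+u(x)\times b(x-y)-F(x)\\
&+\big(u(x-y)-u(x)\big)\times\big(b(x-y)-b(x)\big)
\end{align*}
into the convolution that defines $\partial_ig(\Lambda)\Delta_kF(x)$. By \eqref{int}, the second term contributes $O(Y2^{k(\epsilon-1/2)})$. The third contributes zero. The last is $O(Y|y|^{2-3\epsilon})$, so it contributes $O(Y2^{k(4\epsilon-1)})$ by Lemma \ref{mult}. For a constant vector $\mathbf b$ we have $u\times\mathbf b=-\mathbf b\cdot\nabla\Delta^{-1}w$. Hence the first term contributes exactly $-b_l(x)T^{il}_kw(x)$. Multiplying by $b_i(x)$ and summing over $k$ gives \eqref{red}.
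\end{proof}

For the rest of this section we assume \eqref{dir}, take $g\equiv1/\eta$, and let $t\in[t_0,T)$. Proposition \ref{P1} gives $X\lesssim1$ and $\int_0^T\nm{\nabla j}_{L^2}^2\,d\tau\lesssim1$. Define
\begin{gather*}
D_n(t)=1+\sum_{k\ge0}2^{-|k-n|}\nm{\Delta_kw(t)}_{L^\infty},\\
Q(t)=\nm{\nabla j(t)}_{L^2}+\sum_{n\ge1}\frac{D_n(t)^2}{n^2},\qquad W(t)=2+\int_{t_0}^tQ\,d\tau.
\end{gather*}
These quantities are finite for $t<T$, and $Q\ge1$.

\begin{proposition}\label{P3}
We have $\nm{u}_{L^\infty}+\nm{\nabla b}_{L^\infty}\lesssim1$. For every $\zeta\in S^1$ there are functions $V_\zeta$ and $f_\zeta$ such that
\begin{equation}\label{wz}
\partial_tw+u\cdot\nabla w+\cL w+\eta^{-1}(b\cdot\zeta^\perp)^2w=V_\zeta+f_\zeta,
\end{equation}
with $\nm{f_\zeta}_{L^\infty}\lesssim1$ and $\nm{f_\zeta}_{L^2}\lesssim Q$. Each of the functions $V=V_\zeta$, $\partial_\zeta u_1$, $\partial_\zeta u_2$ satisfies
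\begin{equation}\label{V}
\nm{V}_{L^2}+\nm{E_{n_0}V}_{L^\infty}\lesssim1,\qquad\nm{d_nV}_{L^\infty}\lesssim D_n\quad(n\ge n_0).
\end{equation}
All the bounds are uniform in $\zeta$.
\end{proposition}

\begin{proof}
Let $\nabla\phi=(u_2,-u_1)$, so that $\Delta\phi=w$. By \eqref{red}, the function $\tilde f=b\cdot\nabla j+\eta^{-1}b_ib_l\partial_i\partial_l\phi$ satisfies $\nm{\tilde f}_{L^\infty}\lesssim Y$. Clearly also $\nm{\tilde f}_{L^2}\lesssim1+\nm{\nabla j}_{L^2}$. The Calder\'on--Zygmund inequality then gives $\nm{b\cdot\nabla j}_{L^p}\lesssim Y+\nm{\nabla j}_{L^2}$. The $L^p$ estimate for \eqref{w} and Gronwall's inequality show that $Y\lesssim1$. The first assertion now follows from Proposition \ref{P2}.

Write $b=b_\parallel\zeta+b_\perp\zeta^\perp$. Since $\partial_{\zeta^\perp}^2\phi=w-\partial_\zeta^2\phi$,
\[
b_ib_l\partial_i\partial_l\phi=b_\perp^2w+(b_\parallel^2-b_\perp^2)\partial_\zeta^2\phi+2b_\parallel b_\perp\partial_\zeta\partial_{\zeta^\perp}\phi=b_\perp^2w-\eta\,P_\zeta\cdot\partial_\zeta u.
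\]
The vector $P_\zeta$ is quadratic in $b$, so $\nm{P_\zeta}_{W^{1,\infty}}\lesssim1$. Thus \eqref{wz} and the bounds on $f_\zeta$ hold with
\[
V_\zeta=\partial_\zeta(P_\zeta\cdot u),\qquad f_\zeta=\tilde f-u\cdot\partial_\zeta P_\zeta.
\]
For $|y|\le2^{-n}$ we have
\[
|u(x+y)-2u(x)+u(x-y)|\lesssim4^{-n}+\sum_{k\ge0}\min(1,4^{k-n})2^{-k}\nm{\Delta_kw}_{L^\infty}\lesssim2^{-n}D_n.
\]
Replacing $u$ by $P_\zeta\cdot u$ adds only an error $O(|y|)$. Now \eqref{V} follows from \eqref{zyg} and the $H^1$ bound.
\end{proof}

The next proposition is the main step.

\begin{proposition}\label{P4}
We have $\nm{w(t)}_{L^q}\lesssim\sqrt{qW(t)}$, uniformly over even integers $q\ge2$. Consequently
\begin{equation}\label{cons}
D_n\lesssim\sqrt{nW}\quad(n\ge1),\qquad\sum_{n\ge1}\frac{D_n^2}{n^2}\lesssim W\log N,\qquad\nm{w}_{L^\infty}\lesssim\sqrt{NW}.
\end{equation}
\end{proposition}

\begin{proof}
Fix $\lambda>0$; no constant below depends on it. Put
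\[
Z(t)=\int(\cosh\lambda w-1)\,dx,\qquad\rho_\pm=e^{\pm\lambda w},\qquad h_\zeta=f_\zeta+E_{n_0}V_\zeta.
\]
Multiply \eqref{wz} by $\lambda\sinh\lambda w$ and integrate. The transport term vanishes and the damping term is nonnegative. Hence, for every $\zeta$,
\begin{equation}\label{Z}
Z'+\lambda\int\sinh(\lambda w)\,\cL w\le\lambda\int\sinh(\lambda w)(V_\zeta-E_{n_0}V_\zeta)+\lambda\int\sinh(\lambda w)\,h_\zeta=:I_1+I_2.
\end{equation}
By \eqref{coer},
\begin{equation}\label{prod}
\lambda\int\sinh(\lambda w)\,\cL w\ge\frac{c_0}2\sum_\pm\int_{S^1}\cE_\zeta(\rho_\pm,\log\rho_\pm)\,\mu(d\zeta).
\end{equation}
Since $2\sinh\lambda w=(\rho_+-1)-(\rho_--1)$, Lemma \ref{ent} with $V=\lambda V_\zeta$ and $\delta=c_0$ gives
\[
I_1\le\frac{c_0}2\sum_\pm\cE_\zeta(\rho_\pm,\log\rho_\pm)+C\lambda^2\sum_{n\ge n_0}\frac1{n^2}\int\cosh(\lambda w)(d_nV_\zeta)^2dx.
\]
By \eqref{V}, the last sum is at most $CQZ+\nm{V_\zeta}_{L^2}^2\lesssim Q(1+Z)$. Next, $|\sinh z|\le\cosh z-1+|z|$, so
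\[
I_2\le\lambda\nm{h_\zeta}_{L^\infty}Z+\lambda^2\nm{w}_{L^2}\nm{h_\zeta}_{L^2}\lesssim\lambda Z+\lambda^2Q.
\]
Insert these bounds in \eqref{Z} and integrate with respect to $\mu$. The entropy terms are absorbed by \eqref{prod}, which leaves
\[
Z'\lesssim(\lambda+\lambda^2Q)(1+Z).
\]
Since $H(t_0)\lesssim1$, we have $Z(t_0)\le C\lambda^2e^{C\lambda}$. It follows that
\[
\log(1+Z(t))\le C\big(1+\lambda^2W(t)\big)\qquad\text{for all }\lambda>0.
\]
For even $q$ we have $\lambda^q\nm{w}_{L^q}^q\le q!\,Z\le q^qZ$. The choice $\lambda=\sqrt{q/W(t)}$ proves the first assertion.

Bernstein's inequality with $q=2k+2$ now gives
\[
\nm{\Delta_kw}_{L^\infty}+\Big\lVert\sum_{l<k}\Delta_lw\Big\rVert_{L^\infty}\lesssim\sqrt{(k+1)W}\qquad(k\ge0),
\]
and hence $D_n\lesssim\sqrt{nW}$. We also have $\nm{\Delta_kw}_{L^\infty}\lesssim2^{-k}H$ and $H\le2^N$. Thus $D_n\lesssim1+2^{-n/2}H\lesssim1$ for $n\ge2N$, and
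\[
\sum_{n\ge1}\frac{D_n^2}{n^2}\lesssim1+W\sum_{n\le2N}\frac1n\lesssim W\log N.
\]
Splitting $w$ at $k=\lceil N\rceil$ gives the last bound in \eqref{cons}.
\end{proof}

Inserting \eqref{cons} directly in \eqref{Hs} would not close the estimates, so we use the dissipation a second time.

\begin{proposition}\label{P5}
We have $N(t)\lesssim W(t)^2$ on $[t_0,T)$.
\end{proposition}

\begin{proof}
Apply all third derivatives to \eqref{mhd} and take the $L^2$ energy estimate. The nonlinear terms containing four derivatives of one factor cancel by incompressibility. By \eqref{coer},
\[
\frac12\frac{d}{dt}H^2+c_0\int_{S^1}\cE_\zeta(\nabla^3u,\nabla^3u)\,\mu(d\zeta)+\eta\nm{\nabla^4b}_{L^2}^2\le J_1+J_2.
\]
Here $J_1$ is a fixed linear combination of integrals $\int\partial_iu_l\,v\,v'\,dx$, in which $v$ and $v'$ are components of $\nabla^3u$, and
\[
J_2\lesssim\nm{\nabla u}_{L^2}\nm{\nabla^3b}_{L^4}^2+\nm{\nabla b}_{L^\infty}H^2+\nm{\nabla^2(u,b)}_{L^4}^2H.
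\]
The Calder\'on--Zygmund and Gagliardo--Nirenberg inequalities give
\[
\nm{\nabla^3b}_{L^4}^2\lesssim H\nm{\nabla^4b}_{L^2},\qquad\nm{\nabla^2(u,b)}_{L^4}^2\lesssim\nm{\nabla(w,j)}_{L^4}^2\lesssim\nm{(w,j)}_{L^\infty}H.
\]
Therefore $J_2\le\eta\nm{\nabla^4b}_{L^2}^2+C\sqrt{NW}\,H^2$.

Since $\nabla\cdot u=0$, for each $\zeta$ every entry of $\nabla u$ is a linear combination of $w$, $\partial_\zeta u_1$ and $\partial_\zeta u_2$, with constant coefficients bounded uniformly in $\zeta$. The terms of $J_1$ containing $w$ or $E_{n_0}\partial_\zeta u$ are at most $C\sqrt{NW}\,H^2$. For the remaining terms we write $4vv'=(v+v')^2-(v-v')^2$ and apply Lemma \ref{form}. By \eqref{V} and \eqref{cons}, its hypothesis holds with constant multiples of $D_n$ and $W$. We obtain, for every $\zeta$,
\[
J_1\le c_0\,\cE_\zeta(\nabla^3u,\nabla^3u)+C\big(W^2+W\log N+\sqrt{NW}\big)H^2.
\]
Integrating with respect to $\mu$, we conclude that
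\[
N'\lesssim W^2+W\log N+\sqrt{NW}\lesssim W^2+N.
\]
As $W$ is nondecreasing and $N(t_0)\lesssim1$, Gronwall's inequality proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By \eqref{cons} and Proposition \ref{P5},
\[
W'=Q\lesssim\nm{\nabla j}_{L^2}+W\log N\lesssim\big(1+\nm{\nabla j}_{L^2}\big)W\log W.
\]
The factor in parentheses is integrable on $(0,T)$. Hence $W\lesssim1$, and then $H\lesssim1$ by Proposition \ref{P5}. This proves the theorem under \eqref{dir}.

The operator $|\partial_1|^{2\alpha}$ has the measure $c(\alpha)|r|^{-1-2\alpha}dr$ on the first coordinate axis, so it satisfies \eqref{dir} with $\mu$ the point mass at $(1,0)$. So does $\log^2(e+|\partial_1|)$, by Lemma \ref{ex} with $d=1$ and $\theta=2$.
\end{proof}

\section{Proof of Theorem 1.2}

We return to general $g$ and no longer assume \eqref{dir}. Condition \eqref{osg} is needed only for the $H^1$ bound, so we state the rest of the argument separately.

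\begin{proposition}\label{P6}
Suppose that $\Pi(dy)\ge\kappa(1/|y|)|y|^{-2}dy$ on $\{|y|\le1\}$, that \eqref{def} holds, and that $X\lesssim1$ on $[0,T)$. Then $H\lesssim1$ on $[0,T)$.
\end{proposition}

\begin{proof}
Let $M(t)=\nm{w(t)}_{L^\infty}$ and $\bar M(t)=1+\sup_{\tau\le t}M(\tau)$. Both are locally Lipschitz, and $Y\lesssim\bar M$. Fix $t>t_0$ at which $M$ is differentiable, and a point $x$ with $|w(x,t)|=M(t)$. The two signs are treated alike, so suppose that $w(x,t)=M(t)$. Then $M'(t)=\partial_tw(x,t)$ and $\nabla w(x,t)=0$.

The function $h(y)=w(x,t)-w(x-y,t)$ satisfies
\[
0\le h(y)\le\min\big(2M,\ CH|y|^{1/2}\big),\qquad\cL w(x,t)\ge\int_{|y|\le1}h(y)\,\kappa(1/|y|)\frac{dy}{|y|^2}.
\]
By \eqref{slow},
\[
\sum_{k\ge0}\frac{g(2^k)4^k}{(1+2^k|y|)^5}\lesssim
\begin{cases}
g(1/|y|)\,|y|^{-2},&|y|\le1,\\
|y|^{-5},&|y|\ge1.
\end{cases}
\]
The kernels of $T_k^{il}$ have mean zero, and $\nm{b}_{L^\infty}\lesssim1$. So Lemma \ref{mult} provides a constant $A\lesssim1$, independent of $t$, with
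\[
\Big|b_ib_l\sum_{k\ge0}T_k^{il}w\Big|(x,t)\le A\int_{|y|\le1}h(y)\,g(1/|y|)\frac{dy}{|y|^2}+CM.
\]
Combining this with \eqref{w} and \eqref{red}, we obtain
\[
M'\le C\bar M+\int_{|y|\le1}h(y)\big(Ag(1/|y|)-\kappa(1/|y|)\big)_+\frac{dy}{|y|^2}.
\]
Take $R=e^{2N}$, so that $H\le R^{1/4}$. The region $|y|\le1/R$ contributes at most $CHR^{\epsilon-1/2}\lesssim1$. On the rest we use $h\le2M$ and \eqref{def}. Thus
\[
\bar M'\lesssim\bar M\log\log(2N)\qquad\text{for almost every }t>t_0.
\]

On the other hand, $\nm{\nabla b}_{L^\infty}\lesssim\bar M$ by Proposition \ref{P2}, and
\[
\nm{\nabla u}_{L^\infty}\lesssim1+\sum_{k\ge0}\min(M,2^{-k}H)\lesssim\bar MN.
\]
Hence \eqref{Hs} gives $N'\lesssim\bar MN$. The function $S=\bar M+\log(2N)\ge3$ therefore satisfies $S'\lesssim S\log S$. Since $S(t_0)\lesssim1$, it is bounded on $[t_0,T)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Proposition \ref{P1} gives $X\lesssim1$, and Proposition \ref{P6} then gives $H\lesssim1$.
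\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
In case (i), $g(r)=\eta^{-1}\log^{-\gamma}(e+r)$ satisfies \eqref{g}, and it satisfies \eqref{osg} because $\gamma\ge-\frac12$. By Lemma \ref{ex} we may take $\kappa(r)=c\nu\log^{\theta-1}r$ for large $r$, and $\kappa=0$ elsewhere. Since $\theta+\gamma>1$, we have $g/\kappa\to0$. So the integrand of \eqref{def} vanishes for large $r$.

In case (ii), $g$ is bounded and satisfies \eqref{g}, and $\int_1^Rg(r)\frac{dr}{r}\lesssim\log\log\log R$. So Theorem \ref{T2} applies with $\kappa=0$.
\end{proof}

\section{Proof of Theorem 1.4}

Take $\sigma=\max(\frac32,1+\alpha)>2\alpha$, $g(r)=\eta^{-1}r^{2-2\beta}$ and $\kappa(r)=c(\alpha)\nu r^{2\alpha}$. Then \eqref{g} holds because $2-2\beta<\frac{\alpha(1-\alpha)}{10}\le\epsilon$, and \eqref{def} holds because $2-2\beta<2\alpha$. By Proposition \ref{P6}, it remains to bound $X$. We may assume $X(0)>0$.

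By interpolation,
\[
\nm{\Lambda^{3/2}b}_{L^2}^2\le\nm{\Lambda^\beta b}_{L^2}^{2\beta-1}\nm{\Lambda^{1+\beta}b}_{L^2}^{3-2\beta}.
\]
Put $\delta=\frac{2-2\beta}{2\beta-1}$. From \eqref{X} and Young's inequality we get
\[
X'\le C_2\,\eta^{-\frac{3-2\beta}{2\beta-1}}X^{1+\delta}\nm{\Lambda^\beta b}_{L^2}^2,
\]
where $C_2$ is absolute because $\beta>\frac{79}{80}$. Integrating and using \eqref{en}, we find
\[
X(t)^{-\delta}\ge X(0)^{-\delta}-C_2\,\delta\,\eta^{-\frac2{2\beta-1}}\nm{(u_0,b_0)}_{L^2}^2.
\]
Here $\delta\le3(1-\beta)$ and $X(0)=\nm{\nabla(u_0,b_0)}_{L^2}^2$. So if \eqref{large} holds with $c_*=1/(6C_2)$, the right side is at least $\frac12X(0)^{-\delta}$. Hence $X(t)\le2^{1/\delta}X(0)$, which proves the theorem. \qed

\begin{thebibliography}{99}

\bibitem{A} L. Ag\'elas, \textit{Global regularity for logarithmically critical 2D MHD equations with zero viscosity}, Monatsh. Math., \textbf{181} (2016), 245--266.

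\bibitem{AP} J. M. Anderson and L. D. Pitt, \textit{Probabilistic behaviour of functions in the Zygmund spaces $\Lambda^*$ and $\lambda^*$}, Proc. London Math. Soc., \textbf{59} (1989), 558--592.

\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, \textit{Fourier analysis and nonlinear partial differential equations}, Springer, 2011.

\bibitem{CW} C. Cao and J. Wu, \textit{Global regularity for the 2D MHD equations with mixed partial dissipation and magnetic diffusion}, Adv. Math., \textbf{226} (2011), 1803--1822.

\bibitem{CWY} C. Cao, J. Wu and B. Yuan, \textit{The 2D incompressible magnetohydrodynamics equations with only magnetic diffusion}, SIAM J. Math. Anal., \textbf{46} (2014), 588--602.

\bibitem{CV} P. Constantin and V. Vicol, \textit{Nonlinear maximum principles for dissipative linear nonlocal operators and applications}, Geom. Funct. Anal., \textbf{22} (2012), 1289--1321.

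\bibitem{CZV} M. Coti Zelati and V. Vicol, \textit{On the global regularity for the supercritical SQG equation}, Indiana Univ. Math. J., \textbf{65} (2016), 535--552.

\bibitem{DYYZ} C. Deng, Z. Ye, B. Yuan and J. Zhao, \textit{Global regularity of 2D generalized incompressible magnetohydrodynamic equations}, arXiv:2206.12666.

\bibitem{EM} T. M. Elgindi and N. Masmoudi, \textit{$L^\infty$ ill-posedness for a class of equations arising in hydrodynamics}, Arch. Ration. Mech. Anal., \textbf{235} (2020), 1979--2025.

\bibitem{FMMNZ} J. Fan, H. Malaikah, S. Monaquel, G. Nakamura and Y. Zhou, \textit{Global Cauchy problem of 2D generalized MHD equations}, Monatsh. Math., \textbf{175} (2014), 127--131.

\bibitem{JZ} Q. Jiu and J. Zhao, \textit{Global regularity of 2D generalized MHD equations with magnetic diffusion}, Z. Angew. Math. Phys., \textbf{66} (2015), 677--687.

\bibitem{KP} T. Kato and G. Ponce, \textit{Commutator estimates and the Euler and Navier--Stokes equations}, Comm. Pure Appl. Math., \textbf{41} (1988), 891--907.

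\bibitem{LY} Q. Li and Z. Ye, \textit{Global regularity for the 2D MHD equations with horizontal dissipation and horizontal magnetic diffusion}, arXiv:2612.02870.

\bibitem{LuY} S. L. Lu and H.-T. Yau, \textit{Spectral gap and logarithmic Sobolev inequality for Kawasaki and Glauber dynamics}, Comm. Math. Phys., \textbf{156} (1993), 399--433.

\bibitem{MB} A. J. Majda and A. L. Bertozzi, \textit{Vorticity and incompressible flow}, Cambridge University Press, 2001.

\bibitem{ST} M. Sermange and R. Temam, \textit{Some mathematical questions related to the MHD equations}, Comm. Pure Appl. Math., \textbf{36} (1983), 635--664.

\bibitem{T} T. Tao, \textit{Global regularity for a logarithmically supercritical hyperdissipative Navier--Stokes equation}, Anal. PDE, \textbf{2} (2009), 361--366.

\bibitem{TYZ} C. V. Tran, X. Yu and Z. Zhai, \textit{On global regularity of 2D generalized magnetohydrodynamic equations}, J. Differential Equations, \textbf{254} (2013), 4194--4216.

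\bibitem{Y} K. Yamazaki, \textit{On the global regularity of two-dimensional generalized magnetohydrodynamics system}, arXiv:1306.2842.

\bibitem{Ye} Z. Ye, \textit{Remark on the global regularity of 2D MHD equations with almost Laplacian magnetic diffusion}, arXiv:2205.00688.

\bibitem{YZ} B. Yuan and J. Zhao, \textit{Global regularity of 2D almost resistive MHD equations}, arXiv:1602.04549.

\end{thebibliography}
\end{document}
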